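# The Limits of Deterrence in the Dynamics of Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barilla and Gonçalves (2023) study two opponents who pay to add volatility to a status quo in $[0,1]$. Their main theorem states that, when the regions in which each would act alone overlap, every state of the overlap other than $0$ and $1$ is stable in some equilibrium. We show that this is false, and we determine the equilibrium set exactly. The sustainable states form a nondegenerate interval defined by two incentive constraints. The characterization covers all Borel Markov strategies, all discount rates, and all continuous, positive, superlinear costs, convex or not. We then prove that exogenous noise of any size makes the equilibrium unique, and we identify the equilibrium selected as the noise vanishes. With quadratic costs and a common discount rate, the interval is always shorter than $(4^{1/3}-1)/(4^{1/3}+1)\approx0.227$, and this constant is optimal.

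---

A party that dislikes the current division of a resource can often disturb it without being able to steer it. Doing so pays when there is little left to lose. If both sides have this option, a division survives only when each expects the other's reaction to cost at least as much as a disturbance could gain. Which divisions pass this test?

Barilla and Gonçalves (2023), henceforth BG, pose this question in a continuous-time game with quadratic costs and continuous Markov strategies.[^1] Against a passive opponent, player $A$ would create instability below a state $\ell_a$, and player $B$ above a state $1-\ell_b$. Their Theorem 3 has two parts. If $\ell_a+\ell_b\le1$, there is a unique, *accommodating*, equilibrium. If $\ell_a+\ell_b>1$, every state in $[1-\ell_b,\ell_a]\cap(0,1)$ is said to be the stable state of a *deterrence* equilibrium.

In this paper we confirm the first part, replace the second, and extend both to general costs and strategies. A state is sustainable exactly when, for each player, the marginal harm from the opponent's instability is at least the marginal gain from her own. These two constraints define an interval $[z_-,z_+]$ with $z_-<z_+$ (Theorem 1). In BG's model it is strictly smaller than their interval whenever $\ell_a+\ell_b>1$. The difference can be large. For identical and very patient players, their interval is all of $(0,1)$, while ours is close to $[0.386,0.614]$.

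We then remove the remaining multiplicity. With any constant level of exogenous volatility, the game has exactly one equilibrium. As that level tends to zero, the equilibrium converges, and in the deterrence case the limiting stable state solves a single explicit equation (Theorem 2).

Both results rest on an inequality that compares what one player gains from instability with what the other loses (Lemma 2). It holds for any pair of discount rates. It implies that the players are never active at the same state, and that the two incentive constraints are compatible.

Our work builds directly on BG. The model, the threshold form of best responses, the construction of candidate equilibria from two one-player problems, and the observation that a value function can have only concave kinks are theirs. They also remark that their arguments adapt to smooth strictly convex costs, and they sketch existence, but not uniqueness, under exogenous noise.

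A related literature studies tug-of-war games, in which effort moves the state in a chosen direction (Harris and Vickers, 1987; Moscarini and Smith, 2011). Hammond (2025) classifies time-invariant equilibria in a family of such games through explicit solutions of differential equations. The use of small noise to select an equilibrium is familiar from Carlsson and van Damme (1993) and, with Brownian shocks, from Frankel and Pauzner (2000). Their arguments use iterated dominance, while ours matches the slopes of value functions.

Section 1 sets up the game and Section 2 studies best responses. Section 3 characterizes equilibria without exogenous noise, and Section 4 treats noise and selection. Section 5 compares the proofs with BG's. All proofs are in the appendices.

[^1]: Statements and numbering refer to the version of March 2023, arXiv:2303.07285. The paper later appeared in *Theoretical Economics*; we have not compared the journal text.

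## 1. The Model

The status quo $X_t\in[0,1]$ follows
$$dX_t=\sqrt{2(\alpha_t+\beta_t+\varepsilon)}\,dW_t+dK^0_t-dK^1_t. \tag{1}$$
Here $W$ is a Brownian motion, $\alpha_t,\beta_t\ge0$ are the efforts of $A$ and $B$, and $\varepsilon\ge0$ is exogenous instability. The processes $K^0$ and $K^1$ are continuous and nondecreasing, start at zero, and increase only when $X$ is at $0$ and at $1$ respectively. With discount rates $r_a,r_b>0$, the payoffs are
$$\mathbb E\int_0^\infty r_ae^{-r_at}\big(X_t-C_a(\alpha_t)\big)dt,\qquad \mathbb E\int_0^\infty r_be^{-r_bt}\big(1-X_t-C_b(\beta_t)\big)dt.$$
We assume throughout that

> each $C_i$ is continuous, $C_i(0)=0<C_i(\alpha)$ for $\alpha>0$, and $C_i(\alpha)/\alpha\to\infty$ as $\alpha\to\infty$.

Let $k_i=\inf_{\alpha>0}C_i(\alpha)/\alpha$. BG's model has $\varepsilon=0$ and $C_i(\alpha)=c_i\alpha^2/2$, so that $k_i=0$.

A *strategy* is any Borel function from $[0,1]$ to $[0,\infty)$. A *play* for $A$ against $b$ from $x$ is a weak solution of (1) with $X_0=x$, $\beta_t=b(X_t)$, and $\alpha$ progressively measurable. Let $v_a(x)$ be the supremum of $A$'s payoff over these plays. Define $v_b$, given $a$, in the same way.

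**Definition 1.** A pair of strategies $(a,b)$ is an *equilibrium* if from every $x$ there is a weak solution of (1), with $\alpha_t=a(X_t)$ and $\beta_t=b(X_t)$, that attains both $v_a(x)$ and $v_b(x)$. Such a solution is an *equilibrium path*.

The definition does not assume that (1) has a unique solution, which can fail where volatility vanishes. We list equilibria up to null sets: each listed pair is an equilibrium, and each equilibrium agrees almost everywhere (a.e.) with a listed pair.

## 2. Characterizing Best Responses

### 2.1. Differential Characterization

We work with the gains over the status quo,
$$u(x)=v_a(x)-x,\qquad w(x)=v_b(x)-(1-x).$$
Let $H_i(m)=\max_{\alpha\ge0}\{\alpha m-C_i(\alpha)\}$. This function is convex, nondecreasing and unbounded, and it vanishes for $m\le0$. We write $H_i'$ for its right derivative, which is the largest maximizer. Every maximizer is a subgradient, so the maximizer is unique for all but countably many $m$. For $m\le0$ the only maximizer is $0$. In particular, $H_i'(m)\to0$ as $m\downarrow0$.

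**Definition 2.** Let $\gamma:[0,1]\to[0,\infty)$ be Borel. A Lipschitz function $u$ is a *solution given $\gamma$* if there are an integrable Borel function $m$ that vanishes where $u$ does, a point $y\in(0,1)$, and a number $\kappa\ge0$ such that
$$u=\gamma m+H_a(m)\ \text{ on }[0,1],\qquad u''=r_am\,dx-\kappa\delta_y\ \text{ on }(0,1),\qquad u'(0)=-1,\quad u'(1)\ge-1. \tag{2}$$

The second derivative is taken in the sense of distributions. Thus $m$ has the sign of $u$, and $u$ has at most one kink, which is concave. Let $L^y$ be the local time of $X$ at $y$.

**Proposition 1 (Best Responses).** *Fix a strategy $b$ and let $\gamma=b+\varepsilon$.*

*(i) If $u$ is a solution given $\gamma$, every play from $x$ pays at most $x+u(x)$. Equality holds if and only if, almost surely, $\alpha_t$ is a maximizer in $H_a(m(X_t))$ for a.e. $t$, $\kappa L^y\equiv0$, and $(1+u'(1))K^1\equiv0$.*

*(ii) The function $u=v_a-x$ is a solution given $\gamma$. It is nonincreasing, and $u(0)>0\ge u(1)$.*

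The statements for $B$ follow on replacing $x$ by $1-x$.

### 2.2. One Active Player

Suppose that player $i$ creates instability and her opponent $j$ does not. For $y>0$, let $\mu_i(y)$ be the unique $m>0$ with $\varepsilon m+H_i(m)=y$, and set
$$\sigma_i(y)=\varepsilon+H_i'(\mu_i(y)),\qquad \Phi_i(y)=2r_i\int_0^y\mu_i.$$
Then $\sigma_i(y)$ is total instability when $i$'s gain is $y$. It is positive and nondecreasing. The function $\mu_i$ is concave and strictly increasing, with right derivative $1/\sigma_i$. We extend it to $0$ by continuity, so that $\mu_i(0)=k_i$ when $\varepsilon=0$.

If $i$ is active on an interval of length $s$, her gain at distance $\xi$ from its inner end solves
$$U''=r_i\mu_i(U),\qquad U>0\text{ on }(0,s],\qquad U(0)=0,\qquad U'(s)=1. \tag{3}$$
Writing $p=U'(0)$, we get $U'=\sqrt{p^2+\Phi_i(U)}$. Hence $s=S_i(p)$, where
$$S_i(p)=\int_0^{\Phi_i^{-1}(1-p^2)}\frac{dy}{\sqrt{p^2+\Phi_i(y)}}.$$
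The function $S_i$ decreases strictly and continuously from $\ell_i:=S_i(0)\in(0,\infty]$ to $S_i(1)=0$. So (3) is solvable exactly when $s\le\ell_i$, and the solution $U_i^s$ is then unique. We call
$$p_i(s)=S_i^{-1}(s)$$
player $i$'s *marginal gain*. If $\varepsilon>0$, then $\mu_i(y)\le y/\varepsilon$ and $\ell_i=\infty$. We consider only $s\le\min\{1,\ell_i\}$. The associated strategies are
$$a^s(x)=\mathbf 1_{\{x<s\}}\,H_a'\big(\mu_a(U_a^s(s-x))\big),\qquad b^s(x)=\mathbf 1_{\{x>1-s\}}\,H_b'\big(\mu_b(U_b^s(x-1+s))\big).$$

Next consider the opponent's loss. We allow a gap of length $g\ge0$ in which only exogenous noise acts, with $g=0$ if $\varepsilon=0$. The loss solves
$$h''=Vh,\qquad h(-g)=0,\qquad h'(s)=1,\qquad V=\begin{cases}r_j/\varepsilon&\text{on }(-g,0),\\ r_j/\sigma_i(U_i^s)&\text{on }(0,s).\end{cases} \tag{4}$$
We call $q_j(s,g)=h'(-g)$ player $j$'s *marginal harm*. We write $q_j(s)=q_j(s,0)$, with $q_j(0)=1$.

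**Lemma 1 (Marginal Harm).** *Problem (4) has a unique solution, which is nonnegative and convex. Moreover:*

*(i) $q_j$ is continuous and strictly decreasing in each argument, and it is positive when $s<\ell_i$;*

*(ii) if $\varepsilon>0$, then $q_j(s,d-s)$ is nondecreasing in $s$ for each $d$;*

*(iii) if $\varepsilon=0$, $k_i=0$ and $\ell_i\le1$, then $q_j(\ell_i)=0$.*

Gains and harms become comparable across players when they are measured on the decreasing scales
$$\Theta_i(p)=\frac{\operatorname{arcosh}(1/p)}{\sqrt{r_i}},\qquad 0<p\le1.$$

**Lemma 2 (Comparison of Gain and Harm).** *Let $d,p,q>0$. Let $U$ and $h$ have absolutely continuous derivatives on $[0,d]$, with $U>0$ on $(0,d]$. Suppose that $U''=r_i\mu_i(U)$ and $\sigma_i(U)h''=r_jh$ a.e., and that*
$$U'(d)=h'(d)=1,\qquad h(0)=0,\qquad h'(0)=q,\qquad p\le U'(0)\le\sqrt{p^2+\Phi_i(U(0))}.$$
*Then*
$$\Theta_j(q)\le\int_0^d\frac{d\xi}{\sqrt{\sigma_i(U(\xi))}}\le\Theta_i(p).$$
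*The second inequality is strict if $\varepsilon=0$ or if $U'(0)>p$.*

The middle term is the length of the interval in units of local volatility, which is the same for both players. The lemma gives in particular
$$\Theta_j(q_j(s))\le\Theta_i(p_i(s))\quad\text{for }0<s<\ell_i,\qquad\text{strictly if }\varepsilon=0. \tag{5}$$

## 3. Characterizing Equilibria

### 3.1. Necessary Properties of Equilibria

The two results of this subsection hold for every $\varepsilon\ge0$. The first says that the players never both gain at the same state. With unequal discount rates this does not follow from the constant-sum flow payoffs, because $v_a+v_b$ can exceed $1$ (see Section 5).

**Proposition 2 (Decoupling).** *Every equilibrium has thresholds $s_a\in(0,\ell_a]$ and $s_b\in(0,\ell_b]$, with $s_a+s_b\le1$, such that*
$$\{u>0\}=[0,s_a),\qquad\{w>0\}=(1-s_b,1],\qquad (a,b)=(a^{s_a},b^{s_b})\ \text{a.e.}$$

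It remains to find the thresholds. Let $g=1-s_a-s_b$.

**Proposition 3 (Threshold Conditions).** *The thresholds of an equilibrium satisfy:*

*(i) $p_a(s_a)=p_b(s_b)=0$, if $\varepsilon=0$ and $g>0$;*

*(ii) $p_a(s_a)\le q_a(s_b)$ and $p_b(s_b)\le q_b(s_a)$, if $\varepsilon=0$ and $g=0$;*

*(iii) $p_a(s_a)=q_a(s_b,g)$ and $p_b(s_b)=q_b(s_a,g)$, if $\varepsilon>0$.*

*Conversely, if $s_i\in(0,\ell_i]$, $g\ge0$, and the relevant condition holds, then $(a^{s_a},b^{s_b})$ is an equilibrium.*

### 3.2. Deterrence and Accommodation

We can now state the main result.

**Theorem 1.** *Let $\varepsilon=0$.*

*(Accommodation) If $\ell_a+\ell_b\le1$, the unique equilibrium is $(a^{\ell_a},b^{\ell_b})$.*

*(Deterrence) If $\ell_a+\ell_b>1$, the equilibria are exactly the pairs $(a^z,b^{1-z})$ for which $z\in[1-\ell_b,\ell_a]\cap(0,1)$ and*
$$p_a(z)\le q_a(1-z),\qquad p_b(1-z)\le q_b(z). \tag{6}$$
*These states form a compact interval $[z_-,z_+]\subset(0,1)$ with $z_-<z_+$. In each such equilibrium, every equilibrium path from $z$ is constant. If $k_b=0$, then $z_->1-\ell_b$. If $k_a=0$, then $z_+<\ell_a$.*

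To interpret (6), suppose that $A$ disturbs the state at $z$. A small move to the left raises her value above the status quo payoff at rate $p_a(z)$. A small move to the right provokes $B$ and lowers it at rate $q_a(1-z)$. The two moves are equally likely, so she refrains only if the second rate is at least the first.

Suppose $k_b=0$. Near $1-\ell_b$, player $B$ has almost nothing to gain and reacts so weakly that $q_a$ is close to zero. Player $A$ still has a positive marginal gain there, so she is not deterred. This is why the ends of BG's interval are lost.

### 3.3. Quadratic Costs

In BG's specification, the terms in (6) have closed forms. Let
$$S(p)=\frac13\int_p^1(P^2-p^2)^{-1/3}dP,\qquad \chi(z)=\frac{c_az^3}{c_b(1-z)^3}.$$

**Proposition 4.** *Let $\varepsilon=0$ and $C_i(\alpha)=c_i\alpha^2/2$.*

*(i) We have $\ell_i=(18/(r_i^2c_i))^{1/3}$ and $S_i=\ell_iS$. If $p=p_i(s)>0$, and $\nu>0$ solves $\nu(\nu+\frac13)=\frac{2r_j}{3r_i}$, then*
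$$\frac1{q_j(s)}={}_2F_1\Big(-\nu,\ \nu+\tfrac13;\ \tfrac23;\ \frac{p-1}{2p}\Big).$$

*(ii) If $r_a=r_b$, the first inequality in (6) implies $\chi(z)>1/4$, and the second implies $\chi(z)<4$. Consequently,*
$$z_+-z_-<\frac{4^{1/3}-1}{4^{1/3}+1}.$$

*(iii) As $r_a,r_b\to0$, at any relative speed, $\chi(z_-)\to1/4$ and $\chi(z_+)\to4$. The constants in (ii) are therefore optimal.*

By (i), $p_a(z)$ and $q_b(z)$ depend on $z$ and $c_a$ only through $z/\ell_a$. Lowering $c_a$ raises both of them, so it moves both ends of $[z_-,z_+]$ in $A$'s favor.

**Example 1.** Let $r_a=r_b=c_a=c_b=1$. Then $\ell_a=\ell_b>1$, and BG's theorem asserts that $(a^{1/3},b^{2/3})$ is an equilibrium with $v_a(1/3)=1/3$. It is not, since $\chi(1/3)=1/8$. In fact, for small $\delta>0$, the continuous Markov strategy $a^{1/3}+\delta$ earns strictly more than $1/3$ from that state. This deviation keeps volatility away from zero, so it does not depend on any convention about degenerate diffusions.

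## 4. Exogenous Instability and Equilibrium Selection

We now let $\varepsilon>0$. In the next statement, $\ell_i$, $p_i$, $q_i$, $z_\pm$, $a^s$ and $b^s$ refer to the game without noise.

**Theorem 2.** *For every $\varepsilon>0$ there is exactly one equilibrium $(a_\varepsilon,b_\varepsilon)$. As $\varepsilon\to0$:*

*(i) If $\ell_a+\ell_b\le1$, it converges a.e. to $(a^{\ell_a},b^{\ell_b})$.*

*(ii) If $\ell_a+\ell_b>1$, it converges a.e. to $(a^{z^*},b^{1-z^*})$, where $z^*$ is the unique solution in $(z_-,z_+)$ of*
$$\frac1{\sqrt{r_a}}\operatorname{arcosh}\frac{q_a(1-z)}{p_a(z)}=\frac1{\sqrt{r_b}}\operatorname{arcosh}\frac{q_b(z)}{p_b(1-z)}. \tag{7}$$
*If $\lambda>0$ is the common value of the two sides, the gap between the thresholds has length $(\lambda+o(1))\sqrt\varepsilon$. The stationary distribution of the state converges weakly to the point mass at $z^*$.*

Noise prevents the state from resting, so value functions cannot have kinks. The kinks that sustain deterrence are instead spread over a thin gap in which neither player acts. Each side of (7) is the width, in units of $\sqrt\varepsilon$, needed to smooth one player's kink. There is only one gap, so the two widths must agree.

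**Corollary 1.** *With quadratic costs, $z^*/(1-z^*)\to(c_b/c_a)^{1/3}$ as $r_a,r_b\to0$, at any relative speed.*

## 5. Discussion

**Sufficiency.** BG's Lemma 6 claims that an opponent's strategy with infinite slope at $z$ always deters. Its proof treats the value function as three times differentiable at $z$, citing a result established for a passive opponent. That regularity is not available when the opponent's strategy has infinite slope. When (6) fails, a candidate value function has a convex kink, which their own Theorem 2 excludes.

**Decoupling.** BG's Proposition 7 is proved from $v_a+v_b\le1$. This holds when $r_a=r_b$, but not in general. Take $\varepsilon=0$, quadratic costs and $r_b>2r_a$. On $A$'s active region, $v_a+v_b-1$ equals $f=U-h$, where
$$\sigma_a(U)f''=r_bf-(r_b-2r_a)U,\qquad f(0)=f'(s_a)=0.$$
At a nonpositive minimum in $(0,s_a]$ we would have $f'=0$ and $f''<0$, which is impossible. So $v_a+v_b>1$ throughout that region. Proposition 2 shows that decoupling holds nonetheless.

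**Scope.** Deviations may depend on history, but the equilibria we characterize are Markov. Our proofs use the linearity of flow payoffs and the constancy of exogenous noise. We make no claim about history-dependent equilibria or about selection by state-dependent noise.

## 6. References

Barilla, C., and D. Gonçalves (2023). "The Dynamics of Instability." arXiv:2303.07285.

Carlsson, H., and E. van Damme (1993). "Global Games and Equilibrium Selection." *Econometrica* 61, 989–1018.

Frankel, D., and A. Pauzner (2000). "Resolving Indeterminacy in Dynamic Settings: The Role of Shocks." *Quarterly Journal of Economics* 115, 285–304.

Hammond, A. (2025). "From Tug-of-War to Brownian Boost: Explicit ODE Solutions for Player-Funded Stochastic-Differential Games." arXiv:2510.07682.

Harris, C., and J. Vickers (1987). "Racing with Uncertainty." *Review of Economic Studies* 54, 1–21.

Karatzas, I., and S. Shreve (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

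Moscarini, G., and L. Smith (2011). "Optimal Dynamic Contests." Working paper.

Revuz, D., and M. Yor (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer.

## Appendix A. Preliminaries

### A.1. Local Times

We use three facts about a continuous semimartingale $X$ (Revuz and Yor, 1999, VI.1.5–VI.1.7).

- If $f$ is a difference of convex functions, then $f(X_t)=f(X_0)+\int_0^tf'_-(X)\,dX+\frac12\int L_t^y\,f''(dy)$ (the Itô–Tanaka formula).
- If $f\ge0$ is Borel, then $\int_0^tf(X)\,d\langle X\rangle=\int f(y)L_t^y\,dy$ (the occupation formula).
- The map $y\mapsto L_t^y$ is right-continuous with left limits. It jumps only at levels charged by the finite-variation part of $X$.

For a solution of (1), $L_t^y$ is therefore continuous in $y\in(0,1)$. In particular, a path that stays weakly on one side of $y\in(0,1)$ has $L^y\equiv0$.

We also need the following consequence. If $X_0=x\in(0,1)$ and $L^x\equiv0$ almost surely, then $X$ is constant. Indeed, $|X-x|$, stopped when $X$ leaves $(0,1)$, is then a nonnegative local martingale starting at zero. The same argument, applied to $1-X$ stopped when $X$ reaches $0$, shows that $X$ is constant if $X_0=1$ and $K^1\equiv0$.

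### A.2. Time Changes

We construct weak solutions by the time change of Engelbert and Schmidt (see Karatzas and Shreve, 1991, Section 5.5). Let $Y$ be a Brownian motion reflected in $[0,1]$, and let $\sigma$ be a finite Borel function bounded away from zero. The clock
$$T_\tau=\int_0^\tau\frac{d\tau'}{2\sigma(Y_{\tau'})}$$
is continuous and strictly increasing, and it is unbounded by recurrence. The process $X_t=Y_{T^{-1}(t)}$ solves (1) with total instability $\sigma(X_t)$. Its stationary density is proportional to $1/\sigma$.

Suppose instead that $\sigma(s)=0$ and that $\sigma$ is bounded away from zero on compact subsets of $[0,s)$. From $x<s$, we use the same construction until $Y$ reaches $s$, and keep $X$ at $s$ afterwards. This gives a weak solution that stays in $[0,s]$.

## Appendix B. Omitted Proofs

### B.1. Proof of Proposition 1 (Best Responses)

We drop the subscript $a$.

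**Part (i).** Plays with infinite expected cost can be ignored. Apply the Itô–Tanaka and occupation formulas to $e^{-rt}(X_t+u(X_t))$, with $u$ extended affinely outside $[0,1]$, and substitute $\gamma m-u=-H(m)$. The payoff of a play equals
$$x+u(x)-\mathbb E\int_0^\infty e^{-rt}\Big\{r\big[H(m(X_t))-\alpha_tm(X_t)+C(\alpha_t)\big]dt+\frac\kappa2\,dL_t^y+(1+u'(1))\,dK_t^1\Big\}. \tag{8}$$
To justify this, localize the stochastic integral and pass to the limit, using that $u$ is bounded and that all three terms in braces are nonnegative. Part (i) follows.

**Part (ii).** Choose $M$ with $H(M)=1$, and let $\gamma_n=\gamma+1/n$. Let $G_n(x,\cdot)$ be the inverse of $m\mapsto\gamma_n(x)m+H(m)$. It is increasing and $n$-Lipschitz, and it vanishes at zero.

*Step 1: a nondegenerate problem.* Let $\phi_\theta$ solve $\phi''=rG_n(x,\phi)$ with $\phi(0)=\theta$ and $\phi'(0)=-1$. It depends continuously on $\theta$ in $C^1$. The function $\phi_0$ is concave, with $\phi_0'(1)<-1$. The function $\phi_1$ is convex, with $\phi_1\ge1-x$ and $\phi_1'(1)>-1$. So some $\phi=\phi_\theta$, with $\theta\in(0,1)$, has $\phi'(1)=-1$.

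A solution that is nonpositive with negative slope at some point stays so afterwards. The same holds for one that is nonnegative with nonnegative slope. Hence $\phi'<0$ throughout. Since $\int\phi''=0$, the function $\phi$ changes sign at a single point $\zeta_n\in(0,1)$. It is convex before $\zeta_n$ and concave after, so $\phi'\ge-1$.

With $\pi_n=-\phi'(\zeta_n)$, integrating $\phi''$ on each side of $\zeta_n$ gives
$$rM\zeta_n\ge1-\pi_n\ge r\pi_n\int_{\zeta_n}^1\frac{x-\zeta_n}{\gamma(x)+1}\,dx.$$
Thus $\zeta_n$ is bounded away from zero. So is $\phi(0)$, which is at least $\int_0^{\zeta_n}(1-rMx)_+\,dx$.

*Step 2: the option to stop.* Let $Z=\{\gamma=0\}$. If $Z\ne\emptyset$, choose $y_n\in Z$ with $y_n\to\sup Z$. If $Z=\emptyset$ or $y_n\le\zeta_n$, put $u_n=\phi$.

Otherwise, define $u_n$ in two pieces. On $[0,y_n]$, take $\phi_{\theta'}$ with $\theta'\in(\theta,1]$ chosen so that $\phi_{\theta'}(y_n)=0$. This function is negative after its first zero, so it is positive, convex and decreasing before $y_n$. On $[y_n,1]$, if $y_n<1$, take the solution of $\gamma_n\psi''=r\psi$ with $\psi(y_n)=0$ and $\psi'(1)=-1$. On each piece, $u_n-\phi$ is positive and convex, with zero slope at the outer end. Hence
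$$u_n'(y_n-)\ge\phi'(y_n)\ge u_n'(y_n+).$$

In both cases $u_n$ is a solution given $\gamma_n$, with $m_n=G_n(x,u_n)\le M$ and slopes in $[-1,0]$. It has one zero, and it can have a kink only there. Also $u_n(0)\ge\phi(0)$, and $u_n(y_n)\ge0$ if $Z\ne\emptyset$.

Let $A$ use the effort $H'(m_n(X_t))+1/n$. In the two-piece case, let her stop for good when $X$ reaches $y_n$. This is a play against $b$, by A.2 and because $\gamma(y_n)=0$. Until she stops, the state moves as it would under effort $H'(m_n)$ and outside instability $\gamma_n$. The computation leading to (8), run up to that time, gives
$$v_a(x)\ge x+u_n(x)-\omega(1/n), \tag{9}$$
where $\omega$ is the modulus of continuity of $C$ on $[0,H'(M)+1]$.

*Step 3: the limit.* Along a subsequence, $u_n$ converges uniformly to a nonincreasing $1$-Lipschitz function $u$. It satisfies $u(0)>0\ge u(1)$, $u\ge0$ on $Z$, and $u''\le rM$ in distributions. Write $\{u=0\}=[\underline x,\overline x]$, and put $m=0$ there.

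On $[0,\underline x)$, $m_n$ converges to the unique root $m$ of $\gamma m+H(m)=u$, boundedly on compact subsets. So $u''=rm$ there, and $u'(0)=-1$.

On $(\overline x,1]$ we have $\gamma>0$ and $m_n\to m=u/\gamma$. The slope bounds give $r\int(m_n)_-\le1$, so $m$ is integrable by Fatou's lemma. Hence $1/\gamma$ is integrable on compact subsets of $(\overline x,1]$. It dominates $|m_n|$ on such a subset for large $n$, so $u''=rm$ on $(\overline x,1)$.

Since $u''\le rM$, any kink is concave. If $\underline x<\overline x$, there is none at $\underline x$, because $u'(\underline x-)\le0=u'(\underline x+)$. Thus $u$ is a solution given $\gamma$. Part (i) and (9) now give $v_a=x+u$. ∎

### B.2. Proof of Lemma 1 (Marginal Harm)

If $f$ is the difference of two solutions, then $f^2$ is convex, has zero slope at $s$, and vanishes at $-g$. So $f=0$.

For existence, put $\xi_0=-g$ and
$$D=1+\sum_{n\ge1}\ \int_{-g<\xi_1<\dots<\xi_n<s}\ \prod_{k=1}^n(\xi_k-\xi_{k-1})V(\xi_k)\,d\xi,\qquad J=\int_{-g}^s(\xi+g)V\,d\xi. \tag{10}$$
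Then $1+J\le D\le e^J$. If $s<\ell_i$, then $U=U_i^s$ satisfies $U'\ge p_i(s)>0$ and $U\le1$, so
$$\int_0^sV=r_j\int_0^s\mu_i'(U)\,d\xi\le\frac{r_j\mu_i(1)}{p_i(s)}. \tag{11}$$
In particular, $J<\infty$ in this case.

Whenever $J<\infty$, Picard iteration gives a convex solution of $\phi''=V\phi$ with $\phi(-g)=0$, $\phi'(-g)=1$ and $\phi'(s)=D$. Take $h=\phi/D$.

If $J=\infty$, then $g=0$. The solutions for the truncations $\min\{V,n\}$ are convex, increasing and $1$-Lipschitz. Since $V$ is bounded outside each neighborhood of $0$, a subsequence converges to a solution $h$. The bound $1\ge\int Vh\ge h'(0)\int\xi V$ forces $h'(0)=0$. In every case, therefore, $q_j=1/D$.

**(i)** As $s$ rises, $p_i(s)$ falls. So $U_i^s(\xi)$ falls and $V(\xi)$ weakly rises at each $\xi>0$. The domain in (10) also grows. Raising $g$ enlarges both the domain and the first factor. Thus $D$ is strictly increasing in each argument, and it is finite for $s<\ell_i$.

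The integrands in (10) are a.e. continuous in $(s,g)$, because $\sigma_i$ has countably many jumps and $U_i^s$ is strictly increasing. Continuity of $q_j$ follows by dominated convergence for $s<\ell_i$, and by monotone convergence at $s=\ell_i$.

**(ii)** Let $s<s'$ and $f(x)=U_i^{s'}(s'-x)-U_i^s(s-x)$. We have $f'(0)=0$. We also have $f(0)>0$, since $\Phi_i(U_i^s(s))=1-p_i(s)^2$. As $f$ is convex while it is positive, it stays positive on $[0,s]$. Also $\sigma_i\ge\varepsilon$. So, when both problems are translated to $[0,d]$, the coefficient $V$ is weakly smaller for $s'$, and so is $D$.

**(iii)** Here $U'(0)=0$, so $U'(\xi)\le r_i\xi\,\mu_i(U(\xi))$. Since $\mu_i(0)=0$,
$$J=r_j\int\frac{\xi}{U'}\,d\mu_i(U)\ge\frac{r_j}{r_i}\int\frac{d\mu_i(U)}{\mu_i(U)}=\infty.\qquad∎$$

### B.3. Proof of Lemma 2 (Comparison of Gain and Harm)

Write $\Sigma=\sigma_i(U)$. Both $U$ and $h$ are increasing and strictly convex, so $\Sigma$ is nondecreasing. For $\xi>0$,
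$$h'(\xi)^2-q^2=2r_j\int_0^\xi\frac{hh'}\Sigma\ge\frac{r_jh(\xi)^2}{\Sigma(\xi)}.$$
Therefore
$$\frac d{d\xi}\operatorname{arcosh}\frac{h'}q=\frac{r_jh/\Sigma}{\sqrt{h'^2-q^2}}\le\sqrt{\frac{r_j}\Sigma}.$$
Integrating over $(0,d)$ gives the first inequality.

For the second, the substitution $y=\varepsilon m+H_i(m)$ and the monotonicity of $H_i'$ give
$$\Phi_i(y)=2r_i\int_0^{\mu_i(y)}m\big(\varepsilon+H_i'(m)\big)dm\le r_i\sigma_i(y)\mu_i(y)^2.$$
If $\varepsilon=0$, this is strict for $y>0$, because $H_i'(0+)=0<\sigma_i(y)$. The quantity $U'^2-\Phi_i(U)$ is constant, and by hypothesis it is at most $p^2$. So $0<U'^2-p^2\le r_i\Sigma\mu_i(U)^2$ on $(0,d]$, and
$$\frac d{d\xi}\operatorname{arcosh}\frac{U'}p=\frac{r_i\mu_i(U)}{\sqrt{U'^2-p^2}}\ge\sqrt{\frac{r_i}\Sigma}.$$
The left side integrates to $\operatorname{arcosh}(1/p)-\operatorname{arcosh}(U'(0)/p)$. This proves the second inequality and both claims of strictness. ∎

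### B.4. Proof of Proposition 2 (Decoupling)

Let $m_a$ and $m_b$ be the functions associated with $u$ and $w$ in Proposition 1. By that proposition, $\{u>0\}=[0,s_a)$ and $\{w>0\}=(1-s_b,1]$ for some $s_a,s_b\in(0,1]$.

*Step 1: local consequences of optimality.* Let $N$ be the set of states from which some equilibrium path is not almost surely constant. At a state outside $N$ we have $a+b+\varepsilon=0$ and $u=w=0$.

By Proposition 1(i) and A.1, neither $u$ nor $w$ has a kink in $N$. For the same reason, $u'(1)=-1$ if $1\in N$, and $w'(0)=1$ if $0\in N$.

Let $E$ be the Borel set of states at which $a+b+\varepsilon=0$, or $a$ is not a maximizer in $H_a(m_a)$, or $b$ is not a maximizer in $H_b(m_b)$. Along an equilibrium path, Proposition 1(i) and the occupation formula give $\int_EL_t^y\,dy=0$. Take a nonconstant equilibrium path from $x\in N\cap(0,1)$. For some $t$, with positive probability, $L_t^y$ is positive at $y=x$ and hence near $x$. So $E$ is null in a neighborhood of $x$. It follows that $E\cap N$ is null.

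Consequently, $a=0$ a.e. on $\{u\le0\}$ and $b=0$ a.e. on $\{w\le0\}$. On $\{u>0\}\cap\{w\le0\}$, equation (2) then gives $m_a=\mu_a(u)$ a.e. The function $u$ is strictly decreasing on $[0,s_a]$, since it is convex there, positive before $s_a$, and zero at $s_a$. So the maximizer in $H_a(\mu_a(u(x)))$ is unique for all but countably many $x$. We obtain, a.e. on $\{u>0\}\cap\{w\le0\}$,
$$u''=r_a\mu_a(u),\qquad a+\varepsilon=\sigma_a(u),\qquad\sigma_a(u)w''=r_bw. \tag{12}$$

*Step 2: no overlap.* Suppose that $d:=1-s_b<s_a$. Then $N=[0,1]$, so $u$ and $w$ are $C^1$, with $u'=-1$ and $w'=1$ at both endpoints. In particular $\int m_b=0$. Thus $w$ takes negative values, and $d>0$.

On $[0,d]$, $w$ is a nonzero solution of the linear equation in (12), and $\sigma_a(u)\ge\sigma_a(u(d))>0$. Since $w(d)=0$, uniqueness for this equation gives $\pi_b:=w'(d)>0$. Symmetrically, $s_a<1$ and $\pi_a:=-u'(s_a)>0$.

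On $[d,s_a)$ we have $0<m_a\le\mu_a(u)$, by (2) and $b\ge0$. Hence $-u'(d)>\pi_a$, and
$$u'(d)^2-\pi_a^2=2r_a\int_d^{s_a}m_a|u'|\le\Phi_a(u(d)).$$
Lemma 2 applies to $U(\xi)=u(d-\xi)$ and $h(\xi)=-w(d-\xi)$, with $p=\pi_a$ and $q=\pi_b$. It gives
$$\Theta_b(\pi_b)<\Theta_a(\pi_a).$$
Exchanging the players gives the opposite strict inequality, a contradiction.

*Step 3: the strategies.* We now have $s_a+s_b\le1$, so (12) holds a.e. on $[0,s_a)$. Then $u(s_a-\cdot)$ solves (3). Hence $s_a\le\ell_a$, $u(x)=U_a^{s_a}(s_a-x)$ on $[0,s_a]$, and $a=a^{s_a}$ a.e. The same argument applies to $B$. ∎

### B.5. Proof of Proposition 3 (Threshold Conditions)

We treat player $A$; the argument for $B$ is symmetric.

**Necessity.** By B.4, $u'(s_a-)=-p_a(s_a)$.

In case (i), $a+b=0$ a.e. on $(s_a,1-s_b)$. By Step 1 of B.4, this interval does not meet $N$, so $u=0$ on it. Since $u$ has no convex kink, $p_a(s_a)=0$.

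In cases (ii) and (iii), $(s_a,1]\subset N$. On this interval $u\le0$, there is no kink, $(b+\varepsilon)u''=r_au$ a.e., and $u'(1)=-1$. So $h(\xi)=-u(1-s_b+\xi)$ solves (4) with $i=b$, and
$$u'(s_a+)=-q_a(s_b,g).$$
The absence of a convex kink gives $p_a(s_a)\le q_a(s_b,g)$. If $\varepsilon>0$, then $s_a\in N$, and equality holds.

**Sufficiency.** Define $u(x)=U_a^{s_a}(s_a-x)$ on $[0,s_a]$. In cases (ii) and (iii), put $u(x)=-h(x-1+s_b)$ on $[s_a,1]$, where $h$ solves (4) for $(s_b,g)$. In case (i), put $u=0$ on $[s_a,1-s_b]$, and use the same formula on $[1-s_b,1]$ with the solution for $(s_b,0)$.

Let $m=\mu_a(u)$ where $u>0$, let $m=u/(b^{s_b}+\varepsilon)$ where $u<0$, and let $m=0$ elsewhere. This function is integrable, because $U'$ and $h'$ are monotone and bounded. The threshold condition makes $u$ a solution given $b^{s_b}+\varepsilon$, with $u'(1)=-1$. It has no kink if $\varepsilon>0$, and at most a concave kink at $1-s_b$ if $\varepsilon=0$. At every state, $a^{s_a}$ is a maximizer in $H_a(m)$.

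If $\varepsilon>0$, take the path given by A.2. If $\varepsilon=0$, take the constant path from states in $[s_a,1-s_b]$, and from other states take the path of A.2 that stops on reaching this interval. These last paths cross neither threshold, so they have no local time at either. By Proposition 1(i), the chosen path is optimal for both players. ∎

### B.6. Proof of Theorem 1 (Characterization of Equilibria)

We first record a consequence of (5), valid for all $\varepsilon\ge0$.

**Lemma 3.** *Let $s_a+s_b=1$ and $0<s_i<\ell_i$. If $q_a(s_b)\le p_a(s_a)$ and $q_b(s_a)\le p_b(s_b)$, then both are equalities and $\varepsilon>0$.*

*Proof.* The hypotheses and (5) give
$$\Theta_a(p_a(s_a))\le\Theta_a(q_a(s_b))\le\Theta_b(p_b(s_b))\le\Theta_b(q_b(s_a))\le\Theta_a(p_a(s_a)).$$
All four inequalities must be equalities. The second and fourth are strict if $\varepsilon=0$. ∎

Now let $\varepsilon=0$. By Propositions 2 and 3, either $g>0$ and $(s_a,s_b)=(\ell_a,\ell_b)$, or $g=0$ and (6) holds with $z=s_a$. These conditions are also sufficient. If $\ell_a+\ell_b\le1$, they leave exactly the pair $(\ell_a,\ell_b)$. If $\ell_a+\ell_b>1$, only $g=0$ is possible.

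In the second case, let $z_0=\max\{0,1-\ell_b\}$ and $z_1=\min\{1,\ell_a\}$, so that $z_0<z_1$. On $[z_0,z_1]$ define
$$\Delta_a(z)=q_a(1-z)-p_a(z),\qquad\Delta_b(z)=q_b(z)-p_b(1-z).$$
By Lemma 1, both are continuous, $\Delta_a$ is strictly increasing, and $\Delta_b$ is strictly decreasing.

We have $\Delta_a(z_1)>0$. Indeed, if $z_1=\ell_a$, then $p_a(z_1)=0$ and $1-z_1<\ell_b$. If $z_1=1$, then $q_a(0)=1>p_a(1)$. Likewise $\Delta_b(z_0)>0$. Hence
$$z_-:=\min\{z:\Delta_a(z)\ge0\}<z_1,\qquad z_+:=\max\{z:\Delta_b(z)\ge0\}>z_0.$$
If $z_+\le z_-$, both points lie in $(z_0,z_1)$, and $\Delta_a(z_-)=0\ge\Delta_b(z_-)$. This contradicts Lemma 3. So $z_-<z_+$.

If $z_0=0$, then $\Delta_a(0)=q_a(1)-1<0$. So $z_->0$ in all cases. If $k_b=0$ and $z_0=1-\ell_b$, Lemma 1(iii) gives $\Delta_a(z_0)=-p_a(z_0)<0$. So $z_->1-\ell_b$ whenever $k_b=0$. The claims about $z_+$ are symmetric.

Finally, at each $z\in[z_-,z_+]$ at least one of $\Delta_a$ and $\Delta_b$ is positive. One value function then has a kink at $z$, so $z\notin N$. ∎

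### B.7. Proof of Proposition 4 and Example 1 (Quadratic Costs)

**(i)** Here $\mu_i(y)=\sqrt{2c_iy}$, $\sigma_i(y)=\sqrt{2y/c_i}$, and $\Phi_i(y)=\frac43r_i\sqrt{2c_i}\,y^{3/2}$. With $P=U'$, we obtain
$$(U'')^3=\tfrac32r_i^2c_i(P^2-p^2).$$
Integrating $d\xi=dP/U''$ and using $S(0)=1$ gives the formulas for $S_i$ and $\ell_i$.

Regard $Y=h'/q_j(s)$ as a function of $P$. Since $\sigma_i(U)=U''/(r_ic_i)$, equation (4) gives $h/q_j(s)=(U'')^2Y'(P)/(r_ir_jc_i)$. Differentiating in $\xi$ yields
$$(P^2-p^2)Y''+\tfrac43PY'=\frac{2r_j}{3r_i}Y.$$
In the variable $(p-P)/(2p)$, this is the hypergeometric equation with parameters $-\nu$, $\nu+\frac13$ and $\frac23$. Its exponents at $P=p$ are $0$ and $\frac13$. The condition $h(0)=0$ excludes the second. The formula follows from $Y(p)=1$ and $Y(1)=1/q_j(s)$.

**(ii)** Let $r_a=r_b=r$, $0<s<\ell_i$, and $\Sigma=\sigma_i(U)$. Then $\Sigma U''=2rU$ and $\Sigma h''=rh$. So $(U'h-Uh')'=rUh/\Sigma>0$, which gives $h/h'>U/U'$. It follows that $h''/h'>\frac12U''/U'$. Integrating,
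$$q_j(s)<\sqrt{p_i(s)}. \tag{13}$$

We next show that
$$S(\sqrt p)\ge4^{-1/3}S(p). \tag{14}$$
Put $R(\tau)=S(e^{-\tau})$ and $f(\tau)=(1-e^{-2\tau})^{-1/3}$. The substitution $P=e^{y-\tau}$ gives $R(\tau)=\frac13\int_0^\tau e^{(y-\tau)/3}f(y)\,dy$, so $3R'+R=f$. The function $\underline R=\tau f/(\tau+2)$ tends to zero at $0$ and satisfies
$$3\underline R'+\underline R-f=\frac{2f}{\tau+2}\Big(\frac{1-\tau}{\tau+2}-\frac\tau{e^{2\tau}-1}\Big)\le0.$$
The sign is clear for $\tau\ge1$. For $\tau<1$, use $\tau/(e^{2\tau}-1)=\frac12(\tau\coth\tau-\tau)\ge\frac12(1-\tau)$.

Hence $R\ge\underline R$, and so $3\tau R'=\tau(f-R)\le2R$. Thus $R(\tau)/\tau^{2/3}$ is nonincreasing, which gives (14).

Suppose that $p_a(z)\le q_a(1-z)$. Then $z\ge z_->1-\ell_b$, and (13) and (14) give
$$\frac z{\ell_a}=S(p_a(z))>S\Big(\sqrt{p_b(1-z)}\Big)\ge4^{-1/3}\,\frac{1-z}{\ell_b}.$$
Cubing yields $\chi(z)>1/4$. The other bound is symmetric.

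The set $\{1/4<\chi<4\}$ has length $\frac23\log4$ in the variable $\log(z/(1-z))$. Its length in $z$ is greatest when it is centered at $1/2$, that is, when $c_a=c_b$. That length is $(4^{1/3}-1)/(4^{1/3}+1)$.

**(iii)** Fix $s\in(0,1)$. We have $p_i(s)\xi\le U\le\xi$ and $q_j(s)\xi\le h\le\xi$. Also
$$1-p_i(s)=r_i\int_0^s\sqrt{2c_iU},\qquad1-q_j(s)=r_j\int_0^sh\sqrt{\frac{c_i}{2U}}.$$
So $p_i(s)\to1$, and then $q_j(s)\to1$. The two integrals therefore tend to $\frac{2\sqrt2}3\sqrt{c_is^3}$ and $\frac{\sqrt2}3\sqrt{c_is^3}$. Hence
$$\frac{\Delta_a(z)}{r_a}\to\frac{\sqrt2}3\Big(2\sqrt{c_az^3}-\sqrt{c_b(1-z)^3}\Big), \tag{15}$$
and symmetrically for $\Delta_b$. The limits change sign at $\chi=1/4$ and $\chi=4$. Monotonicity gives convergence of $z_-$ and $z_+$.

**Example 1.** Let $z=1/3$, and build $u$ as in B.5. It satisfies (2) with $y=z$, except that $\kappa=\Delta_a(z)$ is negative, by (ii). The function $m$ is bounded, since $h\le\xi$ and $\sigma_b(U)\ge\sqrt{2p_b(1-z)\xi}$.

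Under the strategy $a^z+\delta$, volatility is bounded, so discounted local time has finite mean and (8) remains valid. The square bracket in (8) is $O(\delta)$. The payoff from $z$ is thus
$$z+\frac{|\kappa|}2\,\mathbb E\int_0^\infty e^{-t}dL_t^z-O(\delta).$$
By A.2, the expectation equals $\mathbb E\int_0^\infty e^{-T_\tau}d\Lambda_\tau$, where $\Lambda$ is the local time at $z$ of the reflected Brownian motion. The clock $T$ is at most the clock for $\delta=0$. That clock is finite, because $1/(a^z+b^{1-z})$ is integrable by (11). So the expectation is bounded away from zero as $\delta\to0$, and the payoff exceeds $z$ for small $\delta$. ∎

### B.8. Proof of Theorem 2 and Corollary 1 (Uniqueness and Selection)

Fix $\varepsilon>0$. On the triangle $\{s_a,s_b\ge0,\ g=1-s_a-s_b\ge0\}$, define
$$F_a=q_a(s_b,g)-p_a(s_a),\qquad F_b=q_b(s_a,g)-p_b(s_b).$$
By Lemma 1, $F_i$ is continuous, strictly increasing in $s_i$, and nondecreasing in the other threshold. It is negative when $s_i=0$. By Propositions 2 and 3, existence and uniqueness of equilibrium follow if $F_a$ and $F_b$ have exactly one common zero.

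**Existence.** For each $s_b$, exactly one $s_a\in[0,1-s_b]$ satisfies $F_a\le0$ and $gF_a=0$. This defines a map with closed graph, hence a continuous map. Define the corresponding map for $B$. Their composition maps $[0,1]$ to itself and so has a fixed point. There, $F_a,F_b\le0$, with equalities if $g>0$.

Suppose $g=0$. The point is not $(1,0)$ or $(0,1)$, since $F_a(1,0)>0$ and $F_b(0,1)>0$. Lemma 3 then gives $F_a=F_b=0$.

**Uniqueness.** Take two distinct zeros $(s_a,s_b)$ and $(s_a',s_b')$. Exchanging the players or the zeros if necessary, assume $s_a'>s_a$. Monotonicity of $F_a$ forces $s_b'<s_b$. Since
$$q_a(s_b',g')=p_a(s_a')<p_a(s_a)=q_a(s_b,g),$$
Lemma 1(i) gives $g'>g$. But then
$$q_b(s_a',g')<q_b(s_a,g)=p_b(s_b)<p_b(s_b'),$$
a contradiction.

**Convergence of gains and harms.** From now on a superscript $\varepsilon$ marks objects of the noisy game. Take any sequence $\varepsilon\to0$. Along a subsequence,
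$$s_i^\varepsilon\to s_i,\qquad\lambda_\varepsilon:=g^\varepsilon/\sqrt\varepsilon\to\lambda\in[0,\infty].$$
We have $\mu_i^\varepsilon\uparrow\mu_i$ on $(0,\infty)$ and $\Phi_i^\varepsilon\uparrow\Phi_i$. So $S_i^\varepsilon\to S_i$ on $(0,1]$, and by monotonicity
$$p_i^\varepsilon(s_i^\varepsilon)\to p_i(\min\{s_i,\ell_i\}). \tag{16}$$
We claim that
$$q_j^\varepsilon(s_i^\varepsilon,g^\varepsilon)\cosh(\sqrt{r_j}\lambda_\varepsilon)\ \text{ is at most }1,\text{ and tends to }q_j(s_i)\text{ if }s_i<\ell_i. \tag{17}$$

On the gap, the function $\phi$ of B.2 is a hyperbolic sine. Thus $\phi'(0)=\cosh(\sqrt{r_j}\lambda_\varepsilon)$ and $\eta:=\phi(0)/\phi'(0)\le\sqrt{\varepsilon/r_j}$. The reciprocal of the quantity in (17) is $\phi'(s_i^\varepsilon)/\phi'(0)$. By Picard iteration from $0$, this is the series (10) taken over $0<\xi_1<\dots<\xi_n<s_i^\varepsilon$, with $\xi_0=-\eta$. It is at least $1$.

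If $s_i<\ell_i$, then (11) and (16) bound $\int_0^{s_i^\varepsilon}V^\varepsilon$ by a constant $\Gamma$. As $V^\varepsilon$ is nonincreasing, also $\xi V^\varepsilon(\xi)\le\Gamma$. The part of the series proportional to $\eta$ is at most $\eta\Gamma e^\Gamma$, which tends to zero. In the remaining part, the $n$th integrand is at most $\Gamma^n$, on a set of volume at most $1/n!$. By (16), the solutions of (3) converge pointwise, so $V^\varepsilon\to V$ a.e. on $(0,s_i)$. Dominated convergence proves (17).

**The limiting thresholds.** Suppose $s_a<\ell_a$. By (16) and $F_a=0$, player $A$'s marginal harm has a positive limit. So $\lambda<\infty$ by (17), and $s_a+s_b=1$.

By (17) again, $B$'s marginal harm tends to $q_b(s_a)/\cosh(\sqrt{r_b}\lambda)>0$. Then $F_b=0$ and (16) give $s_b<\ell_b$. With $z=s_a$, the two threshold equations become in the limit
$$q_a(1-z)=p_a(z)\cosh(\sqrt{r_a}\lambda),\qquad q_b(z)=p_b(1-z)\cosh(\sqrt{r_b}\lambda). \tag{18}$$
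The same conclusions follow if we start from $s_b<\ell_b$. In either case $\ell_a+\ell_b>1$. So if $\ell_a+\ell_b\le1$, we must have $s_i\ge\ell_i$ for both players.

If $\ell_a+\ell_b>1$, then $s_i<\ell_i$ for some $i$, and (18) holds. Hence $z\in[z_-,z_+]$ and $z\in(z_0,z_1)$. Lemma 3, for the noiseless game, excludes $\lambda=0$. Thus $\Delta_a(z)$ and $\Delta_b(z)$ are positive, $z\in(z_-,z_+)$, and (7) holds with common value $\lambda$.

The left side of (7) is strictly increasing and the right side is strictly decreasing. So $z=z^*$ and $\lambda$ do not depend on the subsequence.

**The limiting strategies.** Let $s=\min\{s_a,\ell_a\}$ and $p_\varepsilon=p_a^\varepsilon(s_a^\varepsilon)$. On $[0,s_a^\varepsilon]$, the gain $u^\varepsilon$ is the inverse of
$$y\mapsto\int_y^{(\Phi_a^\varepsilon)^{-1}(1-p_\varepsilon^2)}\big(p_\varepsilon^2+\Phi_a^\varepsilon\big)^{-1/2}.$$
By (16), $u^\varepsilon(x)\to U_a^s(s-x)$ for $x<s$. Since $H_a'$ has countably many jumps, $a_\varepsilon\to a^s$ a.e. on $[0,s)$.

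Let $x>s$. If $x\ge s_a^\varepsilon$, then $a_\varepsilon(x)=0$. If $x<s_a^\varepsilon$ along a subsequence, then $s=\ell_a$, so $p_\varepsilon\to0$ and, by monotonicity, $u^\varepsilon(\ell_a)\to0$. Integrating $(u^\varepsilon)''$ over $[\ell_a,x]$ gives
$$r_a(x-\ell_a)\,\mu_a^\varepsilon(u^\varepsilon(x))\le|(u^\varepsilon)'(\ell_a)|=\sqrt{p_\varepsilon^2+\Phi_a^\varepsilon(u^\varepsilon(\ell_a))}\to0.$$
So $a_\varepsilon(x)\to H_a'(0+)=0$. The same argument applies to $B$.

**The stationary distribution.** In case (ii), the stationary density is proportional to $1/(a_\varepsilon+b_\varepsilon+\varepsilon)$. By (11), the integral of this function outside the gap stays bounded. Its integral over the gap is $\lambda_\varepsilon/\sqrt\varepsilon\to\infty$. The gap shrinks to $z^*$, which completes the proof of Theorem 2.

**Corollary 1.** Fix $z$ with $1/4<\chi(z)<4$. Since $\operatorname{arcosh}^2(1+\delta)\sim2\delta$ as $\delta\downarrow0$, the squares of the two sides of (7) are asymptotic to $2\Delta_a(z)/r_a$ and $2\Delta_b(z)/r_b$. By (15), their difference tends to
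$$2\sqrt2\Big(\sqrt{c_az^3}-\sqrt{c_b(1-z)^3}\Big).$$
The difference is increasing in $z$ and vanishes at $z^*$. Hence $\chi(z^*)\to1$. ∎
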